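\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\Up}{U_{\mathrm{par}}}
\newcommand{\Ul}{U_{\mathrm{Levi}}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\End}{End}

\title{The Prime Spectrum of the $n\times n$ Reflection Equation Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We stratify the prime spectrum of the reflection equation algebra $\A_q(\mathrm M_n)$ for every $n$, over any field, with $q$ not a root of unity. Above each prime of the center lie finitely many strata, each homeomorphic to the spectrum of a Laurent polynomial ring. The primes stable under quantum conjugation are shown to have a Jordan normal form. Finally, we prove the Dixmier--Moeglin equivalence for all $n$, extending a theorem of Ebrahim for $n=2$.
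\end{abstract}

\section{Introduction}

We fix a field $k$, a scalar $q\in k^\times$ of infinite order, and an integer $n\ge1$. Let
$$\mathsf R=q\sum_ie_{ii}\otimes e_{ii}+\sum_{i\ne j}e_{ii}\otimes e_{jj}+(q-q^{-1})\sum_{i>j}e_{ij}\otimes e_{ji}.$$
The \emph{reflection equation algebra} $\A=\A_n=\A_q(\mathrm M_n)$ is generated by the entries of a matrix $X=(u_{ij})$ subject to
$$\mathsf R_{21}X_1\mathsf RX_2=X_2\mathsf R_{21}X_1\mathsf R .$$
It deforms the ring of functions on $n\times n$ matrices, and conjugation deforms to an action of $U=U_q(\mathfrak{gl}_n)$. The invariants form a central subalgebra $Z=Z_n$, which contains the quantum determinant $\det$.

For $n=2$, Ebrahim \cite{E} decomposed $\spec\A$ into spectra of commutative algebras and deduced the Dixmier--Moeglin equivalence. That proof depends on presenting $\A_2$ as a generalized Weyl algebra. We use the action of $U$ instead, and obtain the following for all $n$.
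\begin{itemize}
\item The primes above a given prime $\p$ of $Z$ form finitely many strata, each homeomorphic to the spectrum of a Laurent polynomial ring over a field. If $\det\notin\p$, a stratum is determined by a $U$-stable prime and a permutation $w\in S_n$, and its dimension is the number of cycles of $w$ of even length (Theorem \ref{main}).
\item A $U$-stable prime amounts to a partition of some $n-n_0$ and a stable prime of $\A_{n_0}$ not containing the determinant. In particular, the stable primes of the quantum nilpotent cone correspond to the partitions of $n$ (Theorem \ref{jordan}).
\item $\A$ satisfies the Dixmier--Moeglin equivalence (Theorem \ref{dme}).
\end{itemize}
Three things that can be read off from \cite{E} when $n=2$ are not done here in general. We do not list the stable primes that exclude $\det$, decide which labels give nonempty strata, or find the inclusions between different strata.

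\paragraph{Brief History}
Majid constructed $\A$ by transmutation \cite{Ma}. Domokos and Lenagan \cite{DL} proved that it is a noetherian domain, and Jordan and White \cite{JW} gave explicit generators of its center, which is $Z$. Particular nilpotent orbits were quantized in \cite{DoMu,Do}. Primitive ideals of quantized enveloping algebras, which are closely tied to our stable primes excluding $\det$, were studied by Joseph and Letzter \cite{JL,Jo}. The closest work for general $n$ is by De Commer and Moore \cite{DM} and Moore \cite{Mo}. For real $0<q<1$ they classify the bounded irreducible $*$-representations by a central character and a \emph{shape}, and \cite{Mo} passes between shapes using rank one quantum subgroups. Those results concern Hilbert space representations rather than arbitrary primes. We know of no earlier stratification of $\spec\A$, or proof of the Dixmier--Moeglin equivalence, for $n\ge3$. Our labels are suggested by the Poisson picture of Evens and Lu \cite{EL}, in which conjugacy classes are intersected with Bruhat cells.

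\paragraph{Paper Outline}
Section \ref{sec:mod} treats an arbitrary noetherian $U$-module algebra and shows that at most $(n!)^2$ torus-invariant primes lie over each stable prime. Section \ref{sec:rea} specializes to $\A$. Stable primes are studied in \ref{sec:full} and \ref{sec:low}, shapes in \ref{sec:shape}, and the main theorems are assembled in \ref{sec:spec}. An appendix collects ring-theoretic tools.

\paragraph{Notation}
The algebra $U$ has generators $E_i,F_i$ ($1\le i<n$) and $K_\mu$ ($\mu\in\Z^n$), with
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
Here $K_i=K_{\alpha_i}$ and $\alpha_i=\epsilon_i-\epsilon_{i+1}$, and the $\epsilon_i$ are orthonormal. The triangular factors are $U^-,U^0,U^+$. We put $\epsilon_I=\sum_{i\in I}\epsilon_i$ and $\omega_r=\epsilon_1+\dots+\epsilon_r$. A partition $\lambda$ has $\len\lambda$ nonzero parts.

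All $U$-modules are sums of finite dimensional weight modules of type 1. They are semisimple, and the simple module $V(\lambda)$ has the classical character. As a $U^+$-module, $V(\lambda)^*$ is generated by its lowest weight vector $f$, with defining relations $E_i^{(\lambda,\alpha_i)+1}f=0$. See \cite[Chapters 5--6]{Ja}.

We also use that, for an Ore localization of a noetherian ring, contraction is a bijection onto the primes disjoint from the denominators \cite[Theorem 10.20]{GW}.

\section{Module Algebras}\label{sec:mod}

\subsection{Skew Derivations}

Let $R$ be a noetherian $\Z^n$-graded algebra, and let $\sigma$ be an automorphism acting by a scalar on each component. Let $\delta$ be a homogeneous, locally nilpotent map with
$$\delta(ab)=\delta(a)b+\sigma(a)\delta(b),\qquad \sigma\delta=\eta\,\delta\sigma,$$
where $\eta\in k^\times$ is not a root of unity. Then
\begin{equation}\label{leib}
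\delta^m(ab)=\sum_{i+j=m}\binom mi_{\!\eta}\,\delta^i\sigma^j(a)\,\delta^j(b).
\end{equation}
For a graded ideal $I$, put $I^\delta=\{a:\delta^m(a)\in I\text{ for all }m\ge0\}$. This is the largest $\delta$-stable ideal inside $I$, and it is graded. The first lemma adapts a classical argument for derivations.

\begin{lem}\label{coreprime}
If $P$ is a graded prime, then so is $P^\delta$.
\end{lem}
\begin{proof}
Since $\Z^n$ can be ordered, it suffices to test graded ideals $I,J\not\subseteq P^\delta$. Take $i,j$ least with $\delta^i(I),\delta^j(J)\not\subseteq P$. By (\ref{leib}), $\delta^i(I)+P$ and $\delta^j(J)+P$ are ideals. Moreover, for $a\in I$ and $b\in J$, the element $\delta^{i+j}(ab)$ is congruent modulo $P$ to a nonzero multiple of $\delta^i\sigma^j(a)\delta^j(b)$. Hence $\delta^{i+j}(IJ)\not\subseteq P$.
\end{proof}

The next proof combines Cauchon's deletion of derivations \cite{Ca} with a lemma of Goodearl and Letzter.

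\begin{prop}\label{two}
Given a $\delta$-stable graded prime $P'$, at most one graded prime $P\ne P'$ satisfies $P^\delta=P'$.
\end{prop}
\begin{proof}
Let $\Gamma=R[x;\sigma,\delta]$ and $\Gamma'=R[y^{\pm1};\sigma]$. Extend $\sigma$ to both rings by $x\mapsto\eta x$ and $y\mapsto\eta y$. Define $\phi:\Gamma\to\Gamma'$ by $\phi(x)=y$ and
$$\phi(a)=\sum_{m\ge0}\gamma_m\,\delta^m\sigma^{-m}(a)\,y^{-m}\quad(a\in R),\qquad \gamma_m=\eta^{-\binom m2}\prod_{j=1}^m(\eta^j-1)^{-1}.$$
This is multiplicative on $R$ by (\ref{leib}) and the identity $\gamma_{i+j}\binom{i+j}i_\eta=\eta^{-ij}\gamma_i\gamma_j$. It respects $xa=\sigma(a)x+\delta(a)$ because $(\eta^m-1)\gamma_m=\eta^{1-m}\gamma_{m-1}$. It commutes with $\sigma$, and leading terms show that it is injective. Induction on the least $N$ with $\delta^N(a)=0$ gives $ay^M\in\phi(\Gamma)$ for large $M$. Thus $\Gamma'$ is the localization of $\Gamma$ at the powers of $x$.

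It follows that $P\mapsto\phi^{-1}(P\Gamma')$ injects the graded primes of $R$ into the $\sigma$-stable primes of $\Gamma$. The formula for $\phi$ gives $\phi^{-1}(P\Gamma')\cap R=P^\delta$. By Lemma \ref{GLtwo}, at most two graded primes $P$ have $P^\delta=P'$, and $P'$ is one of them.
\end{proof}

\subsection{Cores}

Now let $R$ be a noetherian $U$-module algebra, graded by weights. An ideal is \emph{stable} if it is a $U$-submodule. The \emph{core} of an ideal $I$ is the largest $U$-submodule inside $I$, and it is a stable ideal.

The previous subsection applies to $\delta=E_i$ and to $\delta=F_iK_i$, with $\sigma=K_i$ and $\eta=q^{\pm2}$. We write $I^{E_i}$ and $I^{F_i}$ for the resulting ideals. The largest graded ideal inside a prime is prime. Together with Lemma \ref{coreprime}, this gives:

\begin{cor}\label{minstable}
If a graded ideal is preserved by some of the $E_i$ and $F_i$, then the primes minimal over it are graded and preserved by the same generators.
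\end{cor}

\begin{thm}\label{fibres}
The core of a prime of $R$ is prime. The graded primes with a given core inject into $S_n\times S_n$.
\end{thm}
\begin{proof}
A prime has the same core as the largest graded ideal inside it, so let $P$ be a graded prime. For a word $g_1\cdots g_l$ in the $E_i$ and $F_i$,
$$(\cdots(P^{g_1})\cdots)^{g_l}=\{a: U^0k[g_1]\cdots k[g_l]\,a\subseteq P\}.$$
Each operation $P\mapsto P^g$ is idempotent. Two of them commute unless they come from $E_i,E_{i+1}$ or from $F_i,F_{i+1}$. For the pair $E_i,F_i$ this follows from the triangular decomposition.

In the remaining cases, call the two generators $A,B$ and put $C=AB-q^{-1}BA$. The Serre relations read $AC=qCA$ and $CB=qBC$. So the monomials $A^aC^cB^b$ span $k\langle A,B\rangle$, and
$$C^cB^bA=q^{b-c}AC^cB^b-q[b]_q\,C^{c+1}B^{b-1}.$$
By induction on $c$, all these monomials lie in $k[A]k[B]k[A]$. By symmetry,
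$$k[A]k[B]k[A]=k\langle A,B\rangle=k[B]k[A]k[B].$$

The operations therefore define an action $P\mapsto P^w$ of the $0$-Hecke monoid of $S_n\times S_n$. In this monoid every word equals a reduced word of no greater length, and the longest element absorbs all generators. So the longest element sends $P$ to a stable prime containing $\core P$. This prime must be $Q=\core P$.

Attach to $P$ an element $w$ of least length with $P^w=Q$. A reduced word for $w$ gives a chain $P=P_0\supseteq\dots\supseteq P_l=Q$. The inclusions are strict, since otherwise a letter could be deleted. By Proposition \ref{two}, each $P_{j-1}$ is determined by $P_j$ and the $j$th letter. Hence $Q$ and $w$ determine $P$.
\end{proof}

The bound $(n!)^2$ is attained by $\mathcal O_q(\mathrm{GL}_n)$ with the regular action. Its only stable prime is zero, and it has $(n!)^2$ graded primes by the work of Hodges--Levasseur and Joseph (see \cite[II.4]{BG}).

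\section{The $n\times n$ Reflection Equation Algebra}\label{sec:rea}

\subsection{Basic Properties}

A module is \emph{polynomial} if it is a finite sum of $V(\lambda)$ with $\lambda$ a partition. For such $V$, let $C(V)$ be the span of the matrix coefficients $c_{f,v}$ ($f\in V^*$, $v\in V$), and put $C(\lambda)=C(V(\lambda))$. The quantum matrix algebra is $\mathcal O_q(\mathrm M_n)=\bigoplus_\lambda C(\lambda)$, with product
$$c_{f,v}\circ c_{g,w}=c_{f\otimes g,\,v\otimes w};$$
see \cite{PW}. Let $X_V$ be the matrix of coefficients of $V$.

The universal $R$-matrix, which acts as $\mathsf R$ on $k^n\otimes k^n$, is
$$\R=\sum \R'\otimes\R''=q^{(\mathrm{wt},\mathrm{wt})}\Big(1+(q-q^{-1})\sum_iF_i\otimes E_i+\cdots\Big).$$
The terms in parentheses lie in the spaces $U^-_{-\nu}\otimes U^+_\nu$. Write $\R^{-1}=\sum\bar\R'\otimes\bar\R''$.

Transmutation (\cite[\S7.4]{Ma}, \cite[\S10.3]{KS}) identifies $\A$ with the vector space $\mathcal O_q(\mathrm M_n)$ in such a way that $X=X_{k^n}$ and the product of $\A$ satisfies
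\begin{equation}\label{prod}
\R\,X_{V\otimes W}=(X_V)_1\,\R\,(X_W)_2 .
\end{equation}
The action $h\cdot c_{f,v}=\sum c_{h_1f,h_2v}$ makes $\A$ a $U$-module algebra, and left multiplication by $X_V$ is a $U$-endomorphism of $V\otimes\A$.

For $a\in\A$, define elements of $\End(V)\otimes\A$ by
$$\ell^-(a)=\sum\R''\otimes\R'\cdot a,\qquad \ell^+(a)=\sum\bar\R'\otimes\bar\R''\cdot a .$$
Suppose $a$ has weight $\gamma$. Then $\ell^\mp(a)$ is triangular, with diagonal entry $q^{\pm(\mu,\gamma)}a$ at weight $\mu$. The other terms of $\ell^-$ raise weights in $V$, and those of $\ell^+$ lower them. We have
\begin{equation}\label{comm}
a\circ X_V=\ell^-(a)X_V=X_V\ell^+(a).
\end{equation}
To see this, apply $\ell^-$ and $\ell^+$ to the entries of $X_1=(X_W)_1$ on $W\otimes V$. The coproduct formulas for $\R$ give $\R^{-1}X_1\R$ and $\R_{21}X_1\R_{21}^{-1}$ respectively. The first equality is now (\ref{prod}). The second is (\ref{prod}) for $V\otimes W$, transported by the braiding $V\otimes W\to W\otimes V$.

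By (\ref{comm}), $Z$ is central. Also $u_{ij}$ is normal modulo the $u_{i'j'}$ with $i'+j'>i+j$. A connected graded algebra is noetherian if its quotient by a homogeneous normal element of positive degree is \cite[Lemma 8.2]{ATV}. So $\A$ is noetherian over any field $k$, and Section \ref{sec:mod} applies to it.

Fix $1\le r\le n$. For polynomial $V$, write $V=V^\circ\oplus V'$, where $V^\circ$ is the sum of the weight spaces supported on $\{1,\dots,r\}$ and $V'$ is the sum of the others. Let $L$ be the span of all $c_{f,v}$ with $v\in V'$. Let $\Ul$ be generated by $U^0$ and the $E_i,F_i$ with $i\ne r$, and let $\Up$ be generated by $\Ul$ and $U^-$. Both $V'$ and $L$ are $\Up$-stable. When $r=n$, we have $L=0$ and $\Up=U$.

\begin{lem}\label{normal}
The space $L$ is an ideal for both products. If $N$ is a $\Up$-submodule of $\B=\A/L$, then
$$N\circ C(V)=N\,C(V)=C(V)\,N\quad\text{in }\B.$$
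\end{lem}
\begin{proof}
Clearly $L$ is a $\circ$-ideal. Let $N\subseteq\A$ be stable under $U^-U^0$. The first equality of (\ref{comm}) and triangularity give
$$\sum_fN\circ c_{f,v}=\sum_fNc_{f,v}\quad\text{for each }v.$$
Taking $N=L$, and then $N=\A$ with $v\in V'$, shows that $L$ is an ideal of $\A$. This also proves the first equality of the lemma.

Modulo $L$, the matrix $X_V$ kills $V'$. The terms of $\ell^+$ involving $E_r$ send $V$ into $V'$, so they disappear from $X_V\ell^+(a)$. The remaining terms involve only $\Ul$ and are triangular with invertible diagonal. This gives $N\circ C(V)=C(V)N$.
\end{proof}

In particular $N\B=\B N$. So if a prime of $\B$ contains $NM$ or $MN$, for any set $M$, it contains $N$ or $M$. We use this without comment. Taking $r=n$ also gives $C(V)C(W)=C(V\otimes W)$.

The \emph{rank} of a prime $P$ is the largest $r\geq0$ with $C(\omega_r)\not\subseteq P$. Since $\det$ spans $C(\omega_n)$, rank $n$ means $\det\notin P$.

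\begin{lem}\label{rank}
If $P$ has rank $r$, then $C(\lambda)\subseteq P$ if and only if $\len\lambda>r$.
\end{lem}
\begin{proof}
Pieri's rule gives $C(\mu)\subseteq C(\lambda)\A$ whenever $\lambda\subseteq\mu$. This proves ``if''. Next, $C(\omega_r)^d$ lies in $C(d\omega_r)+\sum_{\len\mu>r}C(\mu)$, so $C(d\omega_r)\not\subseteq P$. Every $\lambda$ with $\len\lambda\le r$ is contained in some $d\omega_r$.
\end{proof}

Write $U_r=U_q(\mathfrak{gl}_r)\subseteq U$. The $U_r$-module $V(\lambda)^\circ$ is simple of highest weight $\lambda$ if $\len\lambda\le r$, and it is zero otherwise. For $\lambda\subseteq d\omega_r$, put $\lambda^c=(d-\lambda_r,\dots,d-\lambda_1)$. Then $V(\lambda)^\circ$ and $V(\lambda^c)^\circ$ are dual up to a character, which gives:

\begin{lem}\label{pair}
The module $V(d\omega_r)$ occurs once in $V(\lambda)\otimes V(\lambda^c)$. Its highest weight vector is a nondegenerate tensor in $V(\lambda)^\circ\otimes V(\lambda^c)^\circ$, and the projection onto $V(d\omega_r)$ restricts to a perfect pairing of these two spaces.
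\end{lem}

Take $r=n$, $d=1$ and $V=V(\omega_m)$, and apply the pairing $V(\omega_{n-m})\otimes V\to V(\omega_n)$ to $X_{V(\omega_{n-m})\otimes V}=\R^{-1}X_1\R X_2$. This produces a matrix $Y_m$ over $\A$ with
\begin{equation}\label{adj}
Y_mX_{V(\omega_m)}=\det\cdot\,\mathrm{Id}.
\end{equation}

\subsection{Stable Primes of Full Rank}\label{sec:full}

Finiteness statements like the next one are familiar from the theory of Harish-Chandra bimodules; compare \cite{JL,Jo}. We give a direct proof, valid for our $k$ and $q$, in the spirit of Vogan's lowest $K$-types \cite{Vo}.

\begin{prop}\label{full}
Let $\p\in\spec Z$ with $\det\notin\p$. Only finitely many stable primes contract to $\p$.
\end{prop}
\begin{proof}
Let $k'$ be the fraction field of $Z/\p$. The primes in question correspond to the stable primes of $k'\otimes_Z\A$. This is the quotient of $k'\otimes_k\A$ by a $k'$-valued character of its invariants. After replacing $k$ by $k'$, we may therefore assume $Z/\p=k$. Put $\bar\A=\A/\p\A$.

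\emph{Multiplicities in $\bar\A$ are finite.} Let $Y$ be a finite dimensional module. The right $\A$-module generated by $(Y\otimes\A)^U$ is generated by finitely many invariants $y_i$. Projecting an equation $y=\sum y_ia_i$ onto invariants shows that the $y_i$ generate $(Y\otimes\A)^U$ over $Z$. Hence $(Y\otimes\bar\A)^U$ is finite dimensional.

\emph{Two algebraic operators.} Let $V=V(\omega_m)$. On $V\otimes\bar\A$, let $\xi$ be left multiplication by $X_V$, let $\Omega=\R_{21}\R$, and put $\xi'=\xi\Omega^{-1}$. These operators commute with $U$ and preserve $V\otimes I$ for each stable ideal $I$.

The operator $\xi$ is right $\bar\A$-linear. For $\xi'$, note that
$$\R_{21}(v\otimes a)=\ell^-(a)(v\otimes1),\qquad \R^{-1}(v\otimes a)=\ell^+(a)(v\otimes 1).$$
So (\ref{comm}) gives $\xi'\big(\ell^-(a)(v\otimes1)\big)=\ell^-(a)X_V(v\otimes1)$. Since $\ell^-$ is multiplicative and $\R_{21}$ is bijective, $\xi'$ commutes with $\ell^-(\bar\A)$.

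A polynomial in $\xi$, or in $\xi'$, is thus determined by its restriction to $V\otimes1$. That restriction lies in the finite dimensional space $\operatorname{Hom}_U(V,V\otimes\bar\A)$. So $\xi$ and $\xi'$ are algebraic over $k$. They are injective by (\ref{adj}), so the roots of their minimal polynomials are nonzero. Let $\Sigma_m$ be the finite set of ratios of a root for $\xi$ to a root for $\xi'$.

\emph{Lowest types.} Let $M=I'/I$, where $I\subsetneq I'$ are stable ideals of $\bar\A$. All weights of $M$ have coordinate sum zero. Among the $\mu$ with $V(\mu)\subseteq M$, take those with $\mu_n$ largest. Among these, choose one for which the number $m$ of entries equal to $\mu_n$ is least. Put $\nu=\mu+\epsilon_{n-m+1}+\dots+\epsilon_n$. This weight is dominant, and $V(\nu)\subseteq V(\omega_m)\otimes V(\mu)$.

Suppose $V(\nu)\subseteq V(\omega_m)\otimes V(\mu')$ with $V(\mu')\subseteq M$. Then $\mu'=\nu-\epsilon_J$ for some $J$ with $|J|=m$. All entries of $\nu$ exceed $\mu_n$. The choice of $\mu$ therefore forces the last $m$ entries of $\mu'$ to equal $\mu_n$, and so $\mu'=\mu$.

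On $V(\nu)\subseteq V(\kappa)\otimes V(\mu)$, the operator $\Omega$ is the scalar $q^{c(\nu)-c(\kappa)-c(\mu)}$, where $c(\mu)=(\mu,\mu+2\rho)$ and $2\rho=(n-1,n-3,\dots,1-n)$ \cite[\S8.4]{KS}. On the nonzero $V(\nu)$-isotypic component of $V(\omega_m)\otimes M$ we therefore have
$$\xi=q^{2m(\mu_n-n+m)}\,\xi'.$$
This power of $q$ must lie in $\Sigma_m$. So $\mu_n$ is bounded below independently of $M$, and $\mu$ lies in a fixed finite set.

\emph{Conclusion.} Each of these finitely many $V(\mu)$ has finite multiplicity in $\bar\A$. Hence there is a maximal chain of stable ideals $0=I_0\subsetneq\dots\subsetneq I_l=\bar\A$. Given a stable prime $Q$, take $j$ least with $I_j\not\subseteq Q$. Then $Q\cap I_j=I_{j-1}$, so $Q$ annihilates $I_j/I_{j-1}$. Conversely, the left annihilator of $I_j/I_{j-1}$ lies in $Q$, because $Q$ is prime. So $Q$ is one of $l$ annihilators.
\end{proof}

\subsection{Stable Primes of Lower Rank}\label{sec:low}

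Fix $1\le r<n$ and keep the notation $L,\B,\Ul,\Up$. We imitate the classical passage from a matrix to its restriction to its image, as used by Kraft and Procesi \cite{KP}. Call a prime \emph{admissible} if it contains $L$, is $\Up$-stable, and has rank $r$.

\begin{prop}\label{step1}
Taking cores is a bijection from the admissible primes onto the stable primes of rank $r$.
\end{prop}
\begin{proof}
If $M$ is a submodule of a tensor product of modules, then the tensor legs of $M$ span a submodule in each factor. Since $L=\bigoplus_\lambda V(\lambda)^*\otimes V(\lambda)'$, it follows that
\begin{equation}\label{coreL}
\core L=\bigoplus_{\len\lambda>r}C(\lambda).
\end{equation}
The core of an admissible prime is prime by Theorem \ref{fibres}, and it has rank $r$.

Let $V=V(d\omega_r)$, with highest weight vector $v_+$, so that $V^\circ=kv_+$. Call $a\in\A$ \emph{Levi-highest} if $E_ia=0$ for all $i\ne r$. The vectors of $V\otimes\A$ killed by every $E_i$ correspond to the $U^+$-maps $V^*\to\A$. By the presentation of $V^*$, such a vector is determined by its coefficient $a$ at $v_+$, and the possible coefficients are the Levi-highest $a$ with $E_r^{d+1}a=0$. (This is the description of \cite{PRV}.) Denote the vector by $\zeta_a$. It lies in $V\otimes U^+a$.

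Suppose that $a$ lies in a $\Up$-stable ideal $I\supseteq L$. We claim that
\begin{equation}\label{lift}
X_V\zeta_a\equiv X_V(v_+\otimes a)\pmod{V\otimes L},\qquad X_V\zeta_a\in V\otimes\core I .
\end{equation}
The congruence holds because $X_V$ kills $V'$ modulo $L$. It shows that $X_V\zeta_a\in V\otimes I$. This vector is killed by every $E_i$, so the $U$-module it generates is generated under $U^-U^0$ and stays inside $V\otimes I$. The second tensor legs of that module lie in $\core I$.

\emph{Injectivity.} Let $P,P'$ be admissible with the same core, and let $a\in P$ be Levi-highest. For large $d$, (\ref{lift}) gives $C(d\omega_r)a\subseteq\core P+L\subseteq P'$. Hence $a\in P'$ by Lemma \ref{rank}. Such elements generate $P$ under $\Ul$, so $P\subseteq P'$. By symmetry $P=P'$.

\emph{Surjectivity.} Let $Q$ be a stable prime of rank $r$. We first show that $\core(Q+L)=Q$. Let $Y$ be a finite dimensional $U$-submodule of $Q+L$. Choose a finite dimensional submodule $Y_1\subseteq Q$ with $Y\subseteq Y_1+L$. Choose $d$ so that $E_r^{d+1}$ kills $Y_2=Y+Y_1$.

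Every highest weight vector of $V\otimes Y$ has the form $\zeta_a$ with $a\in Y$. Now $Y_2=Y_1+(Y_2\cap L)$ is semisimple over $\Ul$. So $a=b+c$ with $b\in Y_1$ and $c\in Y_2\cap L$ both Levi-highest, and $\zeta_a=\zeta_b+\zeta_c$. Here $\zeta_b\in V\otimes Q$. Also $X_V\zeta_c\in V\otimes\core L\subseteq V\otimes Q$, by (\ref{lift}), (\ref{coreL}) and Lemma \ref{rank}. Therefore $X_V(V\otimes Y)\subseteq V\otimes Q$. This says that $C(d\omega_r)Y\subseteq Q$, so $Y\subseteq Q$.

The primes minimal over $Q+L$ are $\Up$-stable by Corollary \ref{minstable}, and some product of them lies in $Q+L$. The corresponding product of their cores lies in $\core(Q+L)=Q$. So one of these primes has core $Q$, and it is admissible.
\end{proof}

Under $\circ$, the algebra $\B$ is the algebra of quantum $n\times r$ matrices. Let $\B_0$ and $\B_1$ be the $\circ$-subalgebras generated by its first $r$ rows and its last $n-r$ rows. The PBW basis shows that
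\begin{equation}\label{pbw}
\circ:\B_0\otimes\B_1\longrightarrow\B\quad\text{is bijective.}
\end{equation}
Let $V^\bullet$ be the sum of the weight spaces of $V$ supported on $\{r+1,\dots,n\}$, and put $t=\min(r,n-r)$. Then
$$\B_0=\bigoplus_{\len\lambda\le r}V(\lambda)^{\circ*}\otimes V(\lambda)^\circ,\qquad
\B_1=\bigoplus_{\len\lambda\le t}V(\lambda)^{\bullet*}\otimes V(\lambda)^\circ .$$
Since $X_V$ kills $V'$ modulo $L$, its corner on $V^\circ$ satisfies (\ref{prod}) for $U_r$. So $\B_0$ is also a subalgebra for the product of $\B$, and we identify it with $\A_r$.

The space $\B_0$ is the sum of the weight spaces of $\B$ whose last $n-r$ coordinates vanish. It is killed by $F_r$ and by the $E_i,F_i$ with $i>r$. Thus the $U_r$-submodules of $\B_0$ are $\Up$-submodules. The same holds for $V/V'\cong V^\circ$. We now regard admissible primes as ideals of $\B$.

\begin{prop}\label{step2}
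The map $P\mapsto P_0=P\cap\B_0$ is a bijection from the admissible primes onto the stable primes of $\A_r$ of rank at least $2r-n$. Its inverse is $P_0\mapsto P_0\circ\B_1$.
\end{prop}
\begin{proof}
\emph{Every admissible $P$ equals $P_0\circ\B_1$.} By Lemma \ref{normal}, $P$ is a right $\circ$-ideal, which gives one inclusion. For $V=V(\lambda)$ with $\len\lambda\le t$, the map
$$\phi:V^*\otimes\B_0\otimes V/V'\to\B,\qquad f\otimes b\otimes v\mapsto b\circ c_{f,v},$$
is $\Up$-linear, by the definition of the action on matrix coefficients. The copy of $U_q(\mathfrak{gl}_{n-r})$ on the last $n-r$ indices acts only on the first factor. For it, the $V(\lambda)^{\bullet*}$ are pairwise nonisomorphic and absolutely simple. So (\ref{pbw}) gives
$$P=\bigoplus_\lambda\phi\big(V(\lambda)^{\bullet*}\otimes M_\lambda\big)$$
for certain $U_r$-submodules $M_\lambda\subseteq\B_0\otimes V(\lambda)^\circ$.

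Fix $\lambda$. The space $V^{\bullet*}$ contains the highest weight vector of $V^*$, and $M_\lambda$ is a $\Up$-module. Hence $V^{\bullet*}\otimes M_\lambda$ generates $V^*\otimes M_\lambda$ under $\Up$. So if $\sum_jb_j\otimes v_j\in M_\lambda$, with $(v_j)$ a basis of $V^\circ$, then
\begin{equation}\label{rows}
\sum_jb_j\circ c_{f,v_j}\in P\quad\text{for all }f\in V^*.
\end{equation}
Take $d\ge\lambda_1$, and let $p:V\otimes V(\lambda^c)\to V(d\omega_r)$ be the projection of Lemma \ref{pair}. Given $i$, choose $w\in V(\lambda^c)^\circ$ with $p(v_j\otimes w)=\delta_{ij}v_+$. Given $g\in V(d\omega_r)^*$, write $gp=\sum_l f_l\otimes f'_l$. Multiply (\ref{rows}) for $f=f_l$ on the right by $c_{f'_l,w}$ under $\circ$, and sum over $l$. The result is $b_i\circ c_{g,v_+}\in P$.

Let $N\subseteq\B_0$ be the span of all the $b_i$ arising from $M_\lambda$. It is a $U_r$-submodule, and we have shown that $NC(d\omega_r)=N\circ C(d\omega_r)\subseteq P$. So $N\subseteq P_0$, as required.

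\emph{$P_0$ is a prime of rank at least $2r-n$.} The primes of $\A_r$ minimal over $P_0$ are stable, and a product of them lies in $P$. By Lemma \ref{normal}, one of them lies in $P$, so $P_0$ is prime.

Suppose $2r-n>0$. Every $r\times r$ quantum minor of $\B$ uses at least $2r-n$ of the first $r$ rows. If the rank of $P_0$ were less than $2r-n$, Laplace expansion along these rows would give $C(\omega_r)\subseteq P_0\circ\B\subseteq P$. This is false.

\emph{Surjectivity.} Let $P_0$ be a stable prime of $\A_r$ of rank at least $\max(0,2r-n)=r-t$. By Lemma \ref{normal}, $I=P_0\circ\B_1=P_0\B$ is a $\Up$-stable ideal of $\B$. The primes minimal over $I$ are $\Up$-stable, and a product of them lies in $I$.

Suppose that none of them is admissible with contraction $P_0$. Then each contains either $C(\omega_r)$ or a stable ideal of $\A_r$ properly containing $P_0$. Reordering the product by Lemma \ref{normal}, we obtain
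$$J\circ C(d\omega_r)\subseteq I$$
for some $d\geq 1$ and some stable ideal $J\not\subseteq P_0$ of $\A_r$.

Let $V=V(d\omega_{r-t})$ and $W=V(d\omega_t)$. Lemma \ref{pair} gives bases $(v_j)$ of $V^\circ$ and $(w_j)$ of $W^\circ$ such that $\sum v_j\otimes w_j$ is a highest weight vector of weight $d\omega_r$. Since $t\le n-r$, we can fix a nonzero $g\in W^{\bullet*}$. For every $f\in V^{\circ*}$,
$$\sum_jc_{f,v_j}\circ c_{g,w_j}\in C(d\omega_r),$$
and the $c_{g,w_j}$ are linearly independent in $\B_1$. So (\ref{pbw}) gives $J\circ c_{f,v_j}\subseteq P_0$ for all $f$ and $j$. In $\A_r$ this reads $JC(d\omega_{r-t})\subseteq P_0$, contrary to Lemma \ref{rank}.
\end{proof}

The quotient map $\A\to\B$ sends $Z_n$ into $Z_r\subseteq\B_0$. This map is onto. Indeed, each $C(\lambda)$ contains exactly one line of invariants, and by (\ref{coreL}) this line survives when $\len\lambda\le r$. If a stable prime $Q$ corresponds to $P_0$ under Propositions \ref{step1} and \ref{step2}, then $Q\cap Z_n$ is the preimage of $P_0\cap Z_r$.

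The only prime of rank $0$ is the ideal generated by the $u_{ij}$. So these conclusions also hold for $r=0$, if we set $\A_0=k$ and take its determinant to be $1$.

\begin{thm}\label{jordan}
The stable primes of $\A_n$ are in bijection with the triples $(n_0,\pi,Q_0)$, where $0\le n_0\le n$, $\pi$ is a partition of $n-n_0$, and $Q_0$ is a stable prime of $\A_{n_0}$ not containing its determinant. Moreover:
\begin{enumerate}
\item Only finitely many stable primes contract to any given prime of $Z$.
\item The stable primes containing all invariants of positive degree correspond to the partitions of $n$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $r_0=n$. By the two propositions, a stable prime of $\A_{r_0}$ of rank $r_1<r_0$ is the same as a stable prime of $\A_{r_1}$ whose rank $r_2$ satisfies $r_0-r_1\ge r_1-r_2$. Repeat this until a prime $Q_0$ of full rank is reached, in some $\A_{n_0}$. The successive differences $r_0-r_1,\ r_1-r_2,\dots$ form the partition $\pi$. This gives the bijection.

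For fixed $n_0$ and $\pi$, the contraction $Q\cap Z_n$ is the preimage of $Q_0\cap Z_{n_0}$ under a fixed degree-preserving surjection. So the first assertion follows from Proposition \ref{full}. In the second, $Q_0$ contains all invariants of positive degree but not the determinant. This happens exactly when $n_0=0$.
\end{proof}

Classically, $\pi$ is the transpose of the Jordan type of the nilpotent part of a matrix.

\subsection{Shapes}\label{sec:shape}

For primes of full rank, one permutation can replace the two in Theorem \ref{fibres}. The construction follows Joseph's treatment of $\mathcal O_q(G)$ \cite[Chapter 9]{Jo}. It is an algebraic counterpart of the shapes of \cite{DM}.

The entries of $X_{V(\omega_m)}$ are quantum minors $D_{I,J}$, indexed by $m$-element subsets of $\{1,\dots,n\}$. Order these subsets by comparing their increasing enumerations termwise. The largest is $J_m=\{n-m+1,\dots,n\}$. Put $D_I=D_{I,J_m}$, which has weight $\epsilon_{J_m}-\epsilon_I$. For $a$ of weight $\gamma$, the $(I,J_m)$ entry of (\ref{comm}) gives
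\begin{equation}\label{qcomm}
D_Ia\equiv q^{(\epsilon_I+\epsilon_{J_m},\gamma)}aD_I\quad\Big(\mathrm{mod}\ \sum_{I'>I}\A D_{I'}\Big).
\end{equation}

\begin{lem}\label{shape}
Let $P$ be a prime with $\det\notin P$. There is a unique $w\in S_n$, the \emph{shape} of $P$, such that for every $m$ the set $wJ_m$ is the largest $m$-element set $I$ with $D_I\notin P$.
\end{lem}
\begin{proof}
By (\ref{adj}), for each $m$ some $D_I$ lies outside $P$. Let $I$ and $I'$ be maximal with this property among sets of sizes $m\le m'$ respectively. By (\ref{qcomm}), $D_I$ and $D_{I'}$ are normal, hence regular, modulo $P$. Commute them past each other using (\ref{qcomm}) once for each. The two exponents of $q$ must sum to zero, and their sum is $2(m-|I\cap I'|)$. Hence $I\subseteq I'$. So the maximal sets are unique and nested.
\end{proof}

\begin{prop}\label{shapedet}
A graded prime $P$ with $\det\notin P$ is determined by its core and its shape.
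\end{prop}
\begin{proof}
Suppose first that the shape is $1$, so that each $D_{J_m}$ is regular modulo $P$. Let $i=n-m\geq1$ and $I=s_iJ_m$. The only set larger than $I$ is $J_m$. For homogeneous $a\in P$, the $(I,J_m)$ and $(J_m,I)$ entries of $\ell^-(a)X_{V(\omega_m)}=X_{V(\omega_m)}\ell^+(a)$ give
$$(F_ia)D_{J_m}\in P,\qquad D_{J_m}(E_ia)\in P.$$
So $P$ is stable and equals its core.

Now suppose that the shape $w$ satisfies $s_iw<w$. Then $s_iwJ_m\ge wJ_m$ for all $m$. We claim that $P^{F_i}$ has shape $s_iw$. Observe that $F_iD_I$ is a nonzero multiple of $D_{s_iI}$ when $s_iI<I$, and is zero otherwise. Hence $D_{s_iwJ_m}\notin P^{F_i}$.

Let $I>s_iwJ_m$. Then $D_I\in P$. If $F_iD_I\notin P$, then $s_iI\le wJ_m$. Comparing sums of elements forces $s_iI=wJ_m$, contrary to the choice of $I$. So $D_I\in P^{F_i}$, and the claim follows.

A reduced word for $w$ therefore gives a strictly descending chain from $P$ to a prime of shape $1$, which is $\core P$. Proposition \ref{two} recovers $P$ from the last term.
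\end{proof}

\subsection{Prime Spectrum}\label{sec:spec}

The \emph{stratum} of a graded prime $J$ is the set of primes whose largest graded subideal is $J$. All primes in the stratum have the same core as $J$ and the same contraction to $Z$. If $\det\notin J$, they also have the same shape.

\begin{thm}\label{main}
Let $\p\in\spec Z$.
\begin{enumerate}
\item The primes of $\A$ contracting to $\p$ form a disjoint union of finitely many strata. Each stratum is homeomorphic to the prime spectrum of a Laurent polynomial ring, in at most $n$ variables, over an extension field of $k$.
\item The core $Q$ of such a stratum is one of the finitely many stable primes over $\p$ in Theorem \ref{jordan}. The stratum is determined by $Q$ and an element of $S_n\times S_n$.
\item If $\det\notin\p$, the stratum is determined by $Q$ and its shape $w\in S_n$. The number of variables equals the number of cycles of $w$ of even length.
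\end{enumerate}
\end{thm}
\begin{proof}
Everything except the last sentence follows from Theorems \ref{fibres}, \ref{jordan} and \ref{GL} and Proposition \ref{shapedet}.

Let $J$ be a graded prime of shape $w$, and let $\A_J$ be the localization in Theorem \ref{GL}. Let $\Lambda$ be the group of weights of the nonzero homogeneous central elements of $\A_J$. We must find the rank of $\Lambda$. Each $D_{wJ_m}$ is a unit of $\A_J$. By (\ref{qcomm}), conjugation by it multiplies elements of weight $\gamma$ by $q^{((1+w)\epsilon_{J_m},\gamma)}$.

The $\epsilon_{J_m}$ form a basis of $\Z^n$. Hence every $\gamma\in\Lambda$ is orthogonal to $(1+w)\Z^n$, that is, $w\gamma=-\gamma$. Conversely, suppose $\gamma=\sum a_m\epsilon_{J_m}$ satisfies $w\gamma=-\gamma$. Then $\prod_mD_{wJ_m}^{a_m}$ is central, and its weight is $\gamma-w\gamma=2\gamma$. So $\Lambda$ has the same rank as $\ker(1+w)$, which is the number of cycles of even length.
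\end{proof}

For $n=2$ and $\det\notin\p$, the shape is the transposition exactly when $u_{22}$ lies in the prime. These primes belong to the piece called $T_1$ in \cite{E}, and their strata have dimension one. The remaining primes of full rank are stable, and each is a stratum by itself.

Recall that a prime $P$ is \emph{rational} if the center of the Goldie quotient ring of $\A/P$ is algebraic over $k$.

\begin{thm}\label{dme}
For every $n$, the algebra $\A$ satisfies the Dixmier--Moeglin equivalence. More precisely, the following conditions on a prime $P$ are equivalent:
\begin{enumerate}
\item $P$ is locally closed in $\spec\A$;
\item $P$ is primitive;
\item $P$ is rational;
\item $P\cap Z$ is a maximal ideal of $Z$, and $P$ is maximal in its stratum.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{null}, $\A$ satisfies the Nullstellensatz. So the first condition implies the second, and the second implies the third \cite[II.7.15]{BG}. If $P$ is rational, then $Z/(P\cap Z)$ is a domain algebraic over $k$, hence a field. Thus each of the four conditions forces $\m=P\cap Z$ to be maximal.

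None of the conditions changes on passing to $\A/\m\A$. This algebra satisfies the Nullstellensatz, and it has finitely many graded primes by Theorem \ref{main}. Theorem \ref{GL} now gives the equivalence.
\end{proof}

\section{Appendix}

This section contains three ring-theoretic facts used above. The first is the stratification theorem of Goodearl and Letzter \cite{GL}; see \cite[II.2.13, II.3, II.8.4]{BG}. Our field is infinite, so $\Z^n$-gradings are the same as rational actions of $(k^\times)^n$. An algebra satisfies the \emph{Nullstellensatz} if it is a Jacobson ring and the endomorphism rings of its simple modules are algebraic over $k$.

\begin{thm}\label{GL}
Let $A$ be a noetherian $\Z^n$-graded $k$-algebra and $J$ a graded prime. The regular homogeneous elements of $A/J$ form a denominator set. Let $A_J$ be the localization.
\begin{enumerate}
\item The stratum of $J$ is homeomorphic to the spectrum of the center of $A_J$. This center is a Laurent polynomial ring over its degree zero part, which is a field. The number of variables is the rank of the group of degrees that occur in it.
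\item If $A$ satisfies the Nullstellensatz and has finitely many graded primes, then the locally closed primes, the primitive ideals, the rational primes, and the primes maximal in their strata all coincide.
\end{enumerate}
\end{thm}

The next lemma is also essentially from \cite{GL}. We prove it in the form that we need.

\begin{lem}\label{GLtwo}
Let $R$ be a noetherian algebra and $\Gamma=R[x;\sigma,\delta]$. Suppose that $\sigma$ extends to $\Gamma$ with $\sigma(x)=\eta x$, where $\eta\in k^\times$ is not a root of unity. Let $P'$ be a prime of $R$ stable under $\sigma$ and $\delta$. Then at most two $\sigma$-stable primes of $\Gamma$ contract to $P'$.
\end{lem}
\begin{proof}
Factor out $P'$ and invert the regular elements of $R/P'$. We may then assume that $R$ is simple artinian. A nonzero $\sigma$-stable prime of $\Gamma$ is generated by its unique monic element $p$ of least degree $d\ge1$. Uniqueness gives
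\begin{equation}\label{monic}
pa=\sigma^d(a)p\quad(a\in R),\qquad \sigma(p)=\eta^dp .
\end{equation}
Suppose that one such prime exists. Write $p=x^d+cx^{d-1}+\cdots$ and put $e=c/(1+\eta+\dots+\eta^{d-1})$. Comparing coefficients of $x^{d-1}$ in (\ref{monic}) gives $\delta(a)=\sigma(a)e-ea$ and $\sigma(e)=\eta e$. So $\Gamma=R[z;\sigma]$, where $z=x+e$ satisfies $\sigma(z)=\eta z$.

Now take any nonzero $\sigma$-stable prime, with monic generator $\sum_{j\le d}c_jz^j$. By (\ref{monic}),
$$c_j\sigma^j(a)=\sigma^d(a)c_j,\qquad \sigma(c_j)=\eta^{d-j}c_j.$$
A nonzero $c_j$ is normal in $R$, hence a unit. Taking $a=c_j$ gives $\eta^{(d-j)^2}=1$, so $j=d$. The generator is therefore $z^d$, and primeness forces $d=1$.
\end{proof}

The last lemma is the standard generic freeness argument.

\begin{lem}\label{null}
A noetherian $\Z_{\ge0}$-graded algebra $A$ with finite dimensional components satisfies the Nullstellensatz.
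\end{lem}
\begin{proof}
By \cite[\S9.1]{MR}, it suffices to show that endomorphisms of simple modules over $A$ and over $A[y]$ are algebraic. Both algebras satisfy the hypothesis, so consider $A$.

Suppose that a simple module $M=Av$ has a transcendental endomorphism $\theta$, and put $C=k[\theta]$. Filter $M$ by the spaces $A_{\le j}Cv$. The associated graded module is cyclic over the noetherian ring $A\otimes C$. So its $C$-torsion is killed by a single nonzero $f\in C$. After inverting $f$, each graded component is finitely generated and torsionfree over the principal ideal domain $C[f^{-1}]$, hence free. Therefore $M=M[f^{-1}]$ is free over $C[f^{-1}]$. This is impossible, because $M$ is a nonzero vector space over $k(\theta)$.
\end{proof}

\end{document}
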